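\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Polynomial-time Approximation Scheme for Network Unreliability with Random Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given an undirected network on $n$ vertices whose edges have independent
random capacities, and an integer $C$, we ask for the probability that the
minimum cut has capacity at most $C$. All-terminal unreliability is the case
$C=0$, and the case $n=2$ includes counting knapsack solutions. We give a
fully polynomial randomized approximation scheme for the general problem,
with capacities and probabilities written in binary. It achieves relative
error $\eps$ by averaging $O(n^4\eps^{-2})$ unbiased trials. Each trial draws
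a cut from a packing of spanning trees and then runs a dynamic program that
is indexed by probabilities and stores capacities. In particular, we
approximate the probability that a graph with randomly failing edges is not
$k$-edge-connected, in time that does not depend on $k$. Karger's scheme for
that problem is polynomial only when $k$ is fixed.
\end{abstract}

\section{Introduction}

The failure probability of a network is among the oldest quantities studied
in the theory of counting. It is \#P-hard to compute in almost every natural
formulation (see \cite{BCP}). Simulation gives a good additive estimate, but
a well-designed network rarely fails, so an additive estimate says little
about it. The useful goal is a fully polynomial randomized approximation
scheme (FPRAS), which achieves relative error $\eps$ in time polynomial in
$1/\eps$ and the input size.

For questions of connectivity this goal has largely been reached. Karger
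\cite{Karger} gave an FPRAS for the probability that a graph with
independently failing edges becomes disconnected. A sequence of improvements,
including \cite{HS,Karger16,CLP}, has brought its running time down to almost
linear, and Zheng \cite{Zheng} recently gave an FPRAS for hypergraphs. Guo
and Jerrum \cite{GJ} approximated the probability of remaining connected,
and Feng, Fu and Guo \cite{FFG} the probability that two given terminals
remain connected. In these results an edge either works or does not. A real
network, however, can stay connected and still be unable to carry its
traffic. Models with random capacities go back at least to Frank and Hakimi
\cite{FH}, and are a standard part of reliability theory \cite{BCP}.

This paper treats the all-terminal problem in that model. The input is an
undirected multigraph $G=(V,E)$ with $n\geq2$ vertices and $m$ edges, and an
integer $C\geq0$. Each edge $e$ has an independent capacity $X_e$, whose law
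$\mu_e$ is given as a list of nonnegative integers with positive rational
probabilities. A cut \emph{fails} if the total capacity of its edges is at
most $C$. We want to estimate
\[
U=\Pr[\,\mbox{some cut fails}\,].
\]
By the max-flow min-cut theorem, $U$ is the probability that some pair of
vertices cannot exchange more than $C$ units of flow.

Two special cases were understood. The first has capacities in $\{0,1\}$ and
$C=k-1$, so that $U$ is the probability of not being $k$-edge-connected.
Karger \cite{Karger} gave an FPRAS for each fixed $k$. He shows that only the
nearly minimum cuts matter when failure is rare, writes their failure as a
DNF formula, and applies the estimator of Karp, Luby and Madras \cite{KLM}.
The formula lists the ways for fewer than $k$ edges of a cut to survive, so
$k$ appears in the exponent of the running time. In the second case $n=2$,
and $U$ is the distribution function of a sum of independent variables. When
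each variable is uniform on two values, this is the problem of counting
knapsack solutions. \v{S}tefankovi\v{c}, Vempala and Vigoda \cite{SVV} and
Gopalan, Klivans and Meka \cite{GKM} approximated that count
deterministically, and Li and Shi \cite{LS} extended the method to general
sums. Faster knapsack algorithms are now known \cite{JPS,CMMZ}. As far as we
know, no FPRAS was available for general graphs with binary capacities, or
even with capacities in $\{0,1\}$ when $k$ is part of the input.

One would like to follow Karger and restrict attention to the nearly minimum
cuts, but it is unclear which edge weights to use. When $C=0$, the logarithm
of the failure probability of a cut is a sum over its edges. When $C>0$ it is
not. Expected capacities are a poor guide, since a cut with a large mean may
be the most likely to fail. Rounding the capacities does not help either: a
cut of capacity exactly $C$ always fails, and one of capacity $C+1$ never
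does.

We therefore work at two levels of precision. At the coarse level we weight
each edge by the logarithm of its Laplace transform, taken at one point
common to all edges. The weight of a cut determines the logarithm of its
failure probability only very roughly. We show that this is enough to draw
every cut about as often as it needs to be drawn, up to a factor $O(n^4)$. At
the fine level we use the idea of \cite{SVV}. For the chosen cut we build a
table whose indices are probabilities in a geometric progression, and whose
entries are the least capacities at which those probabilities are reached.
The threshold $C$ is never rounded. We round the probabilities upward, which
turns the table into an exact rejection sampler with a known normalizing
constant. A table of constant accuracy then suffices for an unbiased
estimate.

To state the result, let $D$ be the total length of the lists $\mu_e$, let
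$a_e$ be the least value of $X_e$, and put
\[
L=1+\sum_{e\in E}\big\lceil\log\big(1/\mu_e(a_e)\big)\big\rceil .
\]
Logarithms are to base $2$. Both $D$ and $L$ are at most linear in the input
size.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, for any instance and any
$\eps\in(0,1)$, outputs $U'$ such that $(1-\eps)U\leq U'\leq(1+\eps)U$ with
probability at least $3/4$. After polynomial-time preprocessing that does not
depend on $\eps$, it performs $O(n^4mLD\,\eps^{-2}\log(LD))$ arithmetic
operations on numbers of polynomial length.
\end{theorem}

For $k$-edge-connectivity with failure probabilities bounded below by a
constant, the bound is $O(n^4m^3\eps^{-2}\log m)$ for every $k$. The proof
also shows that $U$ is at most $96n^4$ times the largest failure probability
of a single cut. For $C=0$, a bound of this kind with a factor $O(n^2)$ is
classical \cite{LP,Karger}. In Section~\ref{sec:other} we extend the scheme
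to multiway cuts and to hypergraphs of logarithmic rank. We do not obtain a
deterministic scheme, or one for hypergraphs of arbitrary rank.

The two neighboring problems are hard. If only the cuts separating two given
terminals count, approximation is \#BIS-hard already for $C=0$ \cite{FFG}.
The opposite tail $1-U$ has no FPRAS unless NP${}={}$RP.\footnote{In a simple
graph, give each edge capacity $1$ with probability $p=2^{-m-3}$ and $0$
otherwise, and let $C=1$. A $2$-edge-connected spanning subgraph has at least
$n$ edges, with equality only for a Hamiltonian cycle. So $1-U\geq p^n$ if the
graph is Hamiltonian, and $1-U\leq2^mp^{n+1}=p^n/8$ if it is not.}

Several ingredients besides the table are borrowed. The use of tree packings
to control nearly minimum cuts is due to Karger \cite{Karger00}. Assigning
each outcome to one canonical event is the Karp--Luby method \cite{KLM}.
Sampling from a knapsack table appears in \cite{Dyer,GKM}. Our coarse step is
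a probabilistic counterpart of a device from optimization, in which a cut
that meets two budgets is found among the $2$-approximate minimum cuts of a
reweighted graph. That device was used by Armon and Zwick \cite{AZ} for
multicriteria cuts, and by Huang, Obscura Acosta and Yingchareonthawornchai
\cite{HOY} for connectivity interdiction.

\section{Algorithm}
\label{sec:algorithm}

We may assume that $G$ is connected, since otherwise $U=1$. We may also
assume that $X_e\leq C+1$ for all $e$, since truncation at $C+1$ changes no
failure event and increases neither $D$ nor $L$.

Fix a vertex $v_0$. A cut is specified by a nonempty set
$S\subseteq V\setminus\{v_0\}$, and $\delta(S)$ is the set of edges with
exactly one end in $S$. For a vector $x$ indexed by $E$, write
$x(S)=\sum_{e\in\delta(S)}x_e$. Let $\mu$ be the product of the laws $\mu_e$,
and put
\[
P_S=\Pr[X(S)\leq C],\qquad P^*=\max_S P_S .
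\]
Clearly $P^*\leq U$. Let $A(x)$ be the minimum cut that a fixed deterministic
algorithm, say that of \cite{SW}, returns for the capacities $x$. Some cut
fails under $x$ if and only if $A(x)$ does.

If no cut fails when every edge has its least capacity $a_e$, then $U=0$.
Assume from now on that some cut fails in this configuration. The
configuration has probability at least $2^{-L}$, so
\begin{equation}\label{apriori}
P^*\geq2^{-L}.
\end{equation}

We first define the edge weights. For an integer $\ell\geq1$, let
\[
c_e=-\log\E\big[2^{-\ell X_e/(C+1)}\big]\in[0,\ell],
\]
and compute a nonnegative multiple $w_e$ of $1/(2m)$ with
$c_e-1/m\leq w_e\leq c_e$. Let $\kappa=\min_Sw(S)$. All of these depend
on $\ell$.

\begin{lemma}\label{lem:weights}
For every $\ell\geq1$ and every cut $S$,
\begin{equation}\label{laplace}
2^{-w(S)-1}-2^{-\ell}\ \leq\ P_S\ \leq\ 2^{\ell-w(S)}.
\end{equation}
\end{lemma}

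This lemma and the four that follow are proved in Section~\ref{sec:proofs}.

Call $\ell$ \emph{certified} if $\ell\geq L$, or if the weights for $\ell$
have $\kappa\leq\ell-2$. In the first case apply \eqref{apriori}, and in the
second apply the lower bound in \eqref{laplace} to a cut of weight $\kappa$.
Either way,
\begin{equation}\label{cert}
\ell\mbox{ is certified}\ \implies\ P^*\geq2^{-\ell}.
\end{equation}
Let $\ell_0=\lceil2\log n\rceil+2$. If $\ell_0$ is certified, then
$U\geq P^*\geq1/(8n^2)$, and plain simulation is efficient. Otherwise let
$\ell\geq\ell_0$ be the least integer such that $\ell+1$ is certified. Then
$\ell$ itself is not certified, so $\ell<L$ and
\begin{equation}\label{scale}
\kappa>\ell-2\geq2\log n,\qquad P^*\geq2^{-\ell-1}.
\end{equation}
In this case we fix that value of $\ell$, together with its $w$ and $\kappa$.

Next we define a random cut. We use the theorem of Nash-Williams and Tutte
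\cite{NW,Tutte} that a $2t$-edge-connected multigraph contains $t$
edge-disjoint spanning trees. Such trees can be found in polynomial time by
matroid partitioning \cite{Edmonds}. Replace each edge $e$ by $4mw_e$
parallel copies, and let $t=2m\kappa$. These numbers are integers, and every
cut of the new multigraph has at least $2t$ edges. Let $B_1,\dots,B_t$ be
edge-disjoint spanning trees of it, regarded as spanning trees of $G$.

Choose one of these trees uniformly, and mark each of its edges independently
with probability $1/n$. Let $S$ be the set of vertices whose tree path to
$v_0$ contains an odd number of marked edges. Write $\nu$ for the law of $S$.

\begin{lemma}\label{lem:trees}
For a cut $S$, let $j_i=|B_i\cap\delta(S)|$. Then
\begin{equation}\label{nu}
\nu(S)=\frac1t\sum_{i=1}^t n^{-j_i}\Big(1-\frac1n\Big)^{n-1-j_i}
\ \geq\ \frac13\,(n^2)^{-w(S)/\kappa}.
\end{equation}
\end{lemma}

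As the weight of a cut grows, the upper bound in \eqref{laplace} falls at
least as fast as the lower bound in \eqref{nu}. This gives the inequality on
which the algorithm rests.

\begin{lemma}\label{lem:dominate}
If \eqref{scale} holds, then every cut $S$ satisfies
$P_S\leq96\,n^4P^*\nu(S)$.
\end{lemma}

It remains to sample capacities under which a given cut $S$ fails. Let
$\delta(S)=\{e_1,\dots,e_k\}$, and for $c\in\Z$ put
\[
F_i(c)=\Pr[X_{e_1}+\dots+X_{e_i}\leq c].
\]
The function $F_i$ may have exponentially many steps. Following \cite{SVV},
we store an approximate inverse of it. Let
\[
Q=1+\frac1m,\qquad s=mL .
\]
We build a table $T[i,j]$, for $0\leq i\leq k$ and $0\leq j\leq s$. Row $i$
represents the nondecreasing step function
\[
H_i(c)=\max\{Q^{-j}\,:\,T[i,j]\leq c\},
\]
where the maximum of the empty set is $0$. Set $T[0,j]=0$ for all $j$, and
for $i\geq1$ set
\begin{equation}\label{table}
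\begin{split}
\overline H_i(c)&=\sum_a\mu_{e_i}(a)\,H_{i-1}(c-a),\\
T[i,j]&=\min\{c\in\Z\,:\,\overline H_i(c)>Q^{-j-1}\}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:table}
For $1\leq i\leq k$ and all $c\in\Z$,
\[
F_i(c)\leq\overline H_i(c)\leq H_i(c)\leq Q^iF_i(c).
\]
In particular, $h_S:=H_k(C)$ satisfies $P_S\leq h_S\leq3P_S$.
\end{lemma}

When $h_S>0$, the procedure {\bf Draw}$(S)$ reads the table backward. It
starts with $c=C$. For $i=k,k-1,\dots,1$ it sets $x_{e_i}=a$ with probability
\begin{equation}\label{step}
\mu_{e_i}(a)\,\frac{H_{i-1}(c-a)}{H_i(c)}
\end{equation}
and then subtracts $a$ from $c$. These probabilities sum to
$\overline H_i(c)/H_i(c)\leq1$, and with the remaining probability the
procedure aborts. If it does not abort, it draws each $x_e$ with
$e\notin\delta(S)$ independently from $\mu_e$, and returns $x$.

\begin{lemma}\label{lem:draw}
Suppose $h_S>0$. Then {\bf Draw}$(S)$ returns each $x$ with $x(S)\leq C$ with
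probability exactly $\mu(x)/h_S$, and it returns no other $x$.
\end{lemma}

The complete algorithm is as follows.

\begin{center}
\fbox{\begin{minipage}{4.7in}
{\bf EstimateFailure}

\medskip
Input: $G$, the laws $\mu_e$, the integer $C$, and $\eps\in(0,1)$.

\begin{enumerate}
\item If no cut fails under the capacities $a_e$, output $0$.
\item If $\ell_0$ is certified, a \emph{trial} draws $x$ from $\mu$, and has
value $1$ if $A(x)$ fails and $0$ otherwise. Go to step 4.
\item Otherwise compute $\ell$, $w$ and $B_1,\dots,B_t$. A \emph{trial} is
then the following.
\begin{enumerate}
\item Draw $S$ from $\nu$.
\item If $S\neq\emptyset$, build the table \eqref{table}, and if $h_S>0$, run
{\bf Draw}$(S)$.
\item If this returned an $x$ with $A(x)=S$, the value of the trial is
$h_S/\nu(S)$. In every other case it is $0$.
\end{enumerate}
\item Output the average $U'$ of $N=\lceil1152\,n^4\eps^{-2}\rceil$
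independent trials.
\end{enumerate}
\end{minipage}}
\end{center}

We now deduce the error bound in Theorem~\ref{thm:main} from the lemmas. Let
$Y$ be the value of one trial. We claim that
\begin{equation}\label{moments}
\E[Y]=U\qquad\mbox{and}\qquad0\leq Y\leq288\,n^4U .
\end{equation}
For the trial of step 2 the mean is clearly $U$, and $Y\leq1\leq8n^2U$.

Consider the trial of step 3. Let $x$ be a configuration with $\mu(x)>0$ in
which some cut fails, and let $S=A(x)$. Then $x(S)\leq C$, so
$h_S\geq P_S>0$. By Lemma~\ref{lem:draw}, the trial chooses $S$ and then
returns $x$ with probability $\nu(S)\mu(x)/h_S$. Its value is then
$h_S/\nu(S)$, so $x$ contributes exactly $\mu(x)$ to the mean. Every nonzero
value arises in this way, and hence $\E[Y]=U$. By Lemmas~\ref{lem:table}
and~\ref{lem:dominate},
\[
\frac{h_S}{\nu(S)}\leq\frac{3P_S}{\nu(S)}\leq288\,n^4P^*\leq288\,n^4U .
\]
This proves \eqref{moments}. It follows that $\E[Y^2]\leq288\,n^4U^2$, and
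Chebyshev's inequality gives
\[
\Pr\big[\,|U'-U|>\eps U\,\big]\leq\frac{288\,n^4}{N\eps^2}\leq\frac14 .
\]

The inequality $U\leq96\,n^4P^*$ from the introduction also follows. If
$\ell_0$ is certified then $U\leq1\leq8n^2P^*$. Otherwise, sum
Lemma~\ref{lem:dominate} over all cuts.

\subsection{Running Time}

The preprocessing examines at most $L$ values of $\ell$, each at most $L$.
For each of them the numbers $c_e$ are logarithms of explicit sums lying in
$[2^{-L},1]$, and they are needed only to within $1/(2m)$. So the weights and
$\kappa$ are found in polynomial time.

The multigraph used for the packing has at most $4m^2L$ edges. To bound $t$,
let $S_0$ be a cut that fails under the capacities $a_e$. Keeping only the
term $X_e=a_e$ in the definition of $c_e$ gives
\[
\kappa\leq w(S_0)\leq\sum_{e\in\delta(S_0)}
\Big(\frac{\ell a_e}{C+1}+\log\frac1{\mu_e(a_e)}\Big)\leq\ell+L\leq2L .
\]
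Hence $t\leq4mL$, and the trees are also found in polynomial time.

The main cost of a trial is the table. Suppose $\mu_{e_i}$ has $d_i$ values.
The function $\overline H_i$ can jump only at the $(s+1)d_i$ points
$T[i-1,j]+a$, and the size of each jump can be read from row $i-1$. We sort
these points and sweep through them, keeping the current value of
$\overline H_i$. Whenever this value passes a level $Q^{-j-1}$, we record the
current point as $T[i,j]$. Row $i$ thus costs $O(sd_i\log(sd_i))$ operations.
Since $s=mL$ and $m\leq D$, the whole table costs $O(mLD\log(LD))$.

The other steps are no more expensive, because $n-1\leq m\leq D$. Evaluating
\eqref{nu} takes $O(tn)$ operations. {\bf Draw} takes $O(D\log(s+2))$, using
binary search in the rows. Computing $A(x)$ takes $O(nm+n^2\log n)$
\cite{SW}. Multiplying by $N$ gives the bound in Theorem~\ref{thm:main}.

Every table entry is an integer between $0$ and $m(C+1)$, and all other
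numbers are rationals of polynomial length. We have counted a random choice
with given rational probabilities as a constant number of operations per
option. With fair coins, such a choice takes polynomial time up to an
exponentially small error. The algorithm is therefore an FPRAS in the bit
model as well.

\subsection{Other Families of Cuts}
\label{sec:other}

The graph entered the argument only through the algorithm $A$ and
Lemma~\ref{lem:trees}. Both can be replaced whenever the nearly minimum sets
are few and can be listed.

\begin{theorem}\label{thm:general}
Let $\F$ be a nonempty family of subsets of $E$, and let $R\geq2$ be an
integer. Suppose that, for any nonnegative rational weights on $E$,
\begin{enumerate}
\item[(i)] a member of $\F$ of minimum weight $\kappa$ can be found
deterministically in time $R\cdot\mathrm{poly}$, and
\item[(ii)] if $\kappa>0$ and $\alpha\geq1$ is an integer, then at most
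$R^\alpha$ members have weight at most $\alpha\kappa$, and they can be listed
deterministically in time $R^\alpha\cdot\mathrm{poly}$,
\end{enumerate}
where $\mathrm{poly}$ is a fixed polynomial in the input size. Then the
probability that some $F\in\F$ has $\sum_{e\in F}X_e\leq C$ has a randomized
approximation scheme whose running time is polynomial in $R$, $1/\eps$ and
the input size.
\end{theorem}

\begin{proof}
Write $w(F)$ for the weight of $F$. Draw an integer $\alpha\geq1$ with
probability $(2R-1)(2R)^{-\alpha}$. List the members of weight at most
$\alpha\kappa$, and choose one of them, $F$, uniformly. Keep it if
$\lceil w(F)/\kappa\rceil=\alpha$, and otherwise give the trial the value $0$.
The expected time for this is $O(R)\cdot\mathrm{poly}$.

Each $F$ can be kept for only one $\alpha$, so the probability $\nu(F)$ of
keeping it is known once that list has been built. Since
$\lceil w(F)/\kappa\rceil\leq2w(F)/\kappa$,
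\[
\nu(F)\geq(2R^2)^{-\lceil w(F)/\kappa\rceil}\geq K^{-w(F)/\kappa},
\qquad\mbox{where }K=4R^4 .
\]
This is the inequality in \eqref{nu} with $K$ in place of $n^2$. The
definition of $\ell_0$, Lemma~\ref{lem:dominate} and the proof of
\eqref{moments} now apply with the same substitution.
Lemmas~\ref{lem:weights}, \ref{lem:table} and~\ref{lem:draw} hold for any set
of edges. So $O(K^2\eps^{-2})$ trials suffice. To get a worst-case time
bound, stop each run at a large constant multiple of the bound on its
expected time, and take the median of a constant number of runs.
\end{proof}

We give two applications. For partitions of a graph into $r$ parts, a minimum
$r$-way cut can be found in time $n^{O(r)}\cdot\mathrm{poly}$. There are
$n^{O(\alpha r)}$ such cuts within a factor $\alpha$ of a positive minimum,
and they can be listed in time $n^{O(\alpha r)}\cdot\mathrm{poly}$ \cite{CQX}.
So for every fixed $r$ there is an FPRAS for the probability that some
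$r$-way cut has capacity at most $C$.

In a hypergraph of rank $\rho$ with a positive minimum cut,
$O(2^{\alpha\rho}n^{2\alpha})$ cuts lie within a factor $\alpha$ of the
minimum \cite{KK}. They can be listed in polynomial time per cut, as in
\cite{VY}: assign the vertices to sides one at a time, and use minimum cut
computations to discard the partial assignments that have no light enough
extension. So the problem of Theorem~\ref{thm:main} has an FPRAS on
hypergraphs of rank $O(\log n)$.

\section{Proofs of Lemmas}
\label{sec:proofs}

We start with the three lemmas that govern the choice of the cut.

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let $W=2^{-\ell X(S)/(C+1)}$. By independence, $\E[W]=2^{-c(S)}$. A cut has
at most $m$ edges, so $c(S)-1\leq w(S)\leq c(S)$, and therefore
\begin{equation}\label{EW}
2^{-w(S)-1}\leq\E[W]\leq2^{-w(S)}.
\end{equation}
If $S$ fails, then $2^{-\ell}\leq W\leq1$. If it does not, then
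$X(S)\geq C+1$ because capacities are integers, and so $0<W\leq2^{-\ell}$.
Hence
\[
2^{-\ell}P_S\leq\E[W]\leq P_S+2^{-\ell}.
\]
Together with \eqref{EW}, this gives both inequalities in \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
Suppose the tree $B_i$ is chosen. An edge of $B_i$ is marked exactly when the
paths from its two ends to $v_0$ contain numbers of marked edges of opposite
parity. So the procedure produces $S$ if and only if the set of marked edges
is $B_i\cap\delta(S)$. This gives the formula for $\nu(S)$.

The trees use distinct copies of the edges, and the cut $S$ contains $4mw(S)$
copies. Hence
\[
\frac1t\sum_{i=1}^tj_i\leq\frac{4mw(S)}{2m\kappa}=\frac{2w(S)}{\kappa}.
\]
Since $(1-1/n)^{n-1}\geq1/3$ and $j\mapsto n^{-j}$ is convex and decreasing,
\[
\nu(S)\geq\frac1{3t}\sum_{i=1}^tn^{-j_i}\geq\frac13\,n^{-2w(S)/\kappa}.
\qedhere
\]
\end{proof}

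\begin{proof}[Proof of Lemma \ref{lem:dominate}]
By \eqref{laplace} and the second part of \eqref{scale},
\[
P_S\leq2^{\ell-w(S)}\leq P^*\,2^{2\ell+1-w(S)} .
\]
We also have $P_S\leq P^*$. Let $\beta=\log(n^2)/\kappa$. The first part of
\eqref{scale} gives $0<\beta\leq1$, so $\min\{1,y\}\leq y^\beta$ for all
$y>0$. Combining the two bounds on $P_S$ in this way yields
\begin{equation}\label{interp}
P_S\leq P^*\cdot2^{\beta(2\ell+1)}\cdot2^{-\beta w(S)} .
\end{equation}
Since $\ell<\kappa+2$, the middle factor satisfies
\[
2^{\beta(2\ell+1)}\leq2^{2\beta\kappa}\,2^{5\beta}\leq32\,n^4 .
\]
The last factor equals $(n^2)^{-w(S)/\kappa}$, which is at most $3\nu(S)$ by
Lemma~\ref{lem:trees}. Substituting both bounds into \eqref{interp} proves
the lemma.
\end{proof}

The remaining two lemmas concern the table of a fixed cut.

\begin{proof}[Proof of Lemma \ref{lem:table}]
We use induction on $i$. The functions $H_0$ and $F_0$ are both the indicator
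of $c\geq0$. Suppose that $F_{i-1}\leq H_{i-1}\leq Q^{i-1}F_{i-1}$. Since
$F_i(c)=\sum_a\mu_{e_i}(a)F_{i-1}(c-a)$, we get
\begin{equation}\label{bar}
F_i(c)\leq\overline H_i(c)\leq Q^{i-1}F_i(c).
\end{equation}
The function $\overline H_i$ is nondecreasing, vanishes for $c<0$, and equals
$1$ for large $c$. So each $T[i,j]$ is well defined, and
\begin{equation}\label{inverse}
T[i,j]\leq c\iff\overline H_i(c)>Q^{-j-1}.
\end{equation}

Fix $c$ and let $y=\overline H_i(c)$. If $y=0$, then $H_i(c)=0$ by
\eqref{inverse}. If $y>0$, then $F_i(c)>0$ by \eqref{bar}. The event defining
$F_i(c)$ then includes the outcome in which $e_1,\dots,e_i$ all take their
least capacities. Since $Q^m\geq2$, we obtain
\[
y\geq F_i(c)\geq2^{-L}\geq Q^{-s}.
\]
Let $j\geq0$ be the least integer with $y>Q^{-j-1}$. Then $j\leq s$, and
$H_i(c)=Q^{-j}$ by \eqref{inverse}. Moreover $y\leq Q^{-j}$: this follows from
the minimality of $j$ if $j\geq1$, and from $y\leq1$ if $j=0$.

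In both cases $y\leq H_i(c)\leq Qy$. With \eqref{bar}, this completes the
induction. Finally, $F_k(C)=P_S$ and $Q^k\leq Q^m<3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:draw}]
The procedure starts with $H_k(C)>0$, and it only chooses values $a$ with
$H_{i-1}(c-a)>0$. So no denominator in \eqref{step} vanishes. If it
finishes, then $H_0(C-x(S))>0$, which means that $x(S)\leq C$.

Conversely, fix $x$ with $\mu(x)>0$ and $x(S)\leq C$, and put
$b_i=C-x_{e_{i+1}}-\dots-x_{e_k}$. Then $x_{e_1}+\dots+x_{e_i}\leq b_i$, so
$H_i(b_i)\geq F_i(b_i)>0$ for every $i$. The probability that the procedure
chooses the values of $x$ on $\delta(S)$ is
\[
\prod_{i=1}^k\mu_{e_i}(x_{e_i})\frac{H_{i-1}(b_{i-1})}{H_i(b_i)}
=\frac{H_0(b_0)}{H_k(C)}\prod_{i=1}^k\mu_{e_i}(x_{e_i})
=\frac1{h_S}\prod_{e\in\delta(S)}\mu_e(x_e).
\]
Each remaining edge contributes a factor $\mu_e(x_e)$, so $x$ is returned
with probability $\mu(x)/h_S$.
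\end{proof}

\end{document}
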